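\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title[Simple algebras of quadratic growth]{A short proof of Bell's theorem on simple algebras of quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bell proved that a finitely generated simple Goldie algebra of quadratic growth is noetherian, with Krull dimension at most one. We deduce this from a single dimension count inside a principal right ideal. The proof uses neither Goldie's theorem nor uniform dimension, involves no asymptotic estimates, and gives the left and right conclusions together. We end with remarks on the hypotheses and on the artinian case.
\end{abstract}

\maketitle

\section{Introduction}
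Throughout, $k$ is an arbitrary field, and algebras and modules are unital. A \emph{frame} of a $k$-algebra $A$ is a finite dimensional generating subspace $V$ with $1\in V$. The algebra has \emph{quadratic growth} if some frame satisfies
$$C_1n^2 \ \le \ \dim(V^n) \ \le \ C_2n^2 \qquad (n\ge 1)$$
with $C_1,C_2>0$. Every frame then satisfies bounds of this form, since any frame lies in a power of any other. Such an algebra has GK dimension two; see Krause and Lenagan \cite{KL} for background.

A module has \emph{Krull dimension at most $1$} if, in each descending chain of submodules, all but finitely many factors are artinian. The dimension is exactly $1$ if in addition the module is not artinian. The only general fact about modules that our main proof needs is that being noetherian of Krull dimension at most $1$ passes to finite direct sums and to quotients (see McConnell and Robson \cite[\S 1.1 and 6.2.4]{MR}).

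Recall that a ring is \emph{right Goldie} when
\begin{enumerate}
\item every direct sum of nonzero right ideals in it is finite, and
\item every ascending chain of right annihilators in it terminates.
\end{enumerate}
Our purpose is to give a short proof of the following theorem of Bell \cite[Theorem 1.1]{Be}. Of the two Goldie conditions, we use only the second.

\begin{theorem}\label{thm: main}
A finitely generated simple right Goldie $k$-algebra $A$ of quadratic growth is left and right noetherian. Its left and right Krull dimensions are at most $1$, and so are equal to $1$ unless $A$ is artinian.
\end{theorem}

Bell words the conclusion as ``Krull dimension $1$''. His argument establishes the upper bound, as ours does, and does not address the artinian case. Read as an exact equality, his wording would also assert that no finitely generated division algebra has quadratic growth. To our knowledge that assertion is open, and we do not prove it in general; see Section 3.

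As in \cite{Be}, a theorem of Stafford \cite{St} gives the following consequence.

\begin{cor}\label{cor: main}
A finitely generated simple domain of quadratic growth over $k$ is noetherian of Krull dimension at most $1$, and two elements suffice to generate any of its one-sided ideals.
\end{cor}

Bell's proof uses a telescoping estimate to bound the codimension of $I\cap V^n$ in $V^n$, for infinitely many $n$, when the right ideal $I$ contains a regular element. General chains of right ideals are reduced to this case by means of uniform dimension, complements, and Goldie's theorem that essential right ideals contain regular elements. The left-handed conclusion further requires that $A$ be left Goldie, which in this setting follows from a theorem of Irving and Small \cite{IS}.

We avoid all of these steps by working inside $uA$, where $u$ is a nonzero element such that, for all $x,y\in A$,
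\begin{equation}\label{eq: cancel}
xuy=0 \quad \Longrightarrow \quad xu=0 \ \text{ or } \ uy=0.
\end{equation}
Any nonzero element with maximal right annihilator will do. One count shows that the proper quotients of $uA$ have finite length, and simplicity makes $A$ a quotient of a finite direct sum of copies of $uA$. Since \eqref{eq: cancel} is left-right symmetric, the same element handles left ideals.

The ingredients have precedents. Right ideals $uA$ with $u$ of maximal annihilator were used to study simple rings by Koh \cite{Ko}; see also Hart \cite{Ha} for the passage from one right ideal to the whole of a simple ring. Lemma \ref{lem: linear} is the standard observation behind \cite[Lemma 2.3]{Be}, and the idea of playing it against quadratic growth to bound lengths is Bell's. Translating by the powers of one element, as we do in Lemma \ref{lem: count}, is the usual way of showing that factoring out a regular element lowers GK dimension \cite[Proposition 3.15]{KL}.

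Section 2 contains the proofs. Section 3 discusses the Goldie hypothesis and the artinian case.

\section{Proofs}
In the two lemmas below, $A$ is a finitely generated simple $k$-algebra of quadratic growth. In particular, $A$ is infinite dimensional.

\begin{lemma}\label{lem: linear}
If $V$ is a frame of $A$ and $m$ is a nonzero element of a right $A$-module, then $\dim(mV^n)\ge n$ for all $n$.
\end{lemma}

\begin{proof}
If $mV^i=mV^{i+1}$ for some $i$, then $mV^i$ is a nonzero finite dimensional $A$-module. Being simple, $A$ acts faithfully on it, which is impossible as $A$ is infinite dimensional. So the spaces $mV^i$ increase strictly.
\end{proof}

The next lemma is the dimension count.

\begin{lemma}\label{lem: count}
Suppose that $0\ne u\in A$ satisfies \eqref{eq: cancel}. Then $uA/I$ has finite length for every nonzero right ideal $I\subseteq uA$.
\end{lemma}

\begin{proof}
Simplicity gives $AI=A$, so $Iu\ne 0$. Choose $x\in I$ with $xu\ne 0$. By \eqref{eq: cancel}, left multiplication by $x$ maps $uA$ injectively into $I\subseteq uA$. Fix a frame $V$ containing $x$, and a constant $C$ with $\dim(V^n)\le Cn^2$ for all $n\ge 1$. We show that every chain of right ideals
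$$I=I_0\subsetneq I_1\subsetneq\cdots\subsetneq I_d=uA$$
has $d\le 9C$.

Choose $a_j\in I_j\setminus I_{j-1}$ for $1\le j\le d$, and choose $n\ge 1$ such that $V^n$ contains all the $a_j$. Since $xI_d\subseteq I_0$, the translates of our chain by $x^{n-1},\ldots,x,1$ fit end to end:
\begin{equation}\label{eq: chain}
x^{n-1}I_0\subseteq\cdots\subseteq x^{n-1}I_d\ \subseteq\ \cdots\ \subseteq\ I_0\subseteq\cdots\subseteq I_d.
\end{equation}
Let $0\le i<n$ and $1\le j\le d$. By injectivity, $x^ia_j$ has nonzero image in the right module $x^iI_j/x^iI_{j-1}$. By Lemma \ref{lem: linear}, the image of $x^ia_jV^n$ in this module has dimension at least $n$. But $x^ia_jV^n\subseteq V^{3n}$. So when we intersect \eqref{eq: chain} with $V^{3n}$, the dimension rises by at least $n$ at each of the $dn$ steps $x^iI_{j-1}\subseteq x^iI_j$. Therefore
$$dn^2 \ \le \ \dim(V^{3n}) \ \le \ 9Cn^2,$$
and $d\le 9C$.
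\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Write $r(a)$ for the right annihilator of $a$. Choose $u\ne 0$ with $r(u)$ maximal among the right annihilators of nonzero elements. If $xu\ne 0$, then the inclusion $r(u)\subseteq r(xu)$ must be an equality. Thus $u$ satisfies \eqref{eq: cancel}.

By Lemma \ref{lem: count}, an ascending chain of submodules of $uA$ with a nonzero term must terminate. By the same lemma, a descending chain either reaches zero or has all its factors of finite length. So $uA$ is noetherian of Krull dimension at most $1$.

Since $A$ is simple, we can write $1=b_1uc_1+\cdots+b_suc_s$ with $b_i,c_i\in A$. Then $A=b_1uA+\cdots+b_suA$ is a quotient of the right module $(uA)^{\oplus s}$. Hence $A$ is right noetherian of right Krull dimension at most $1$. The element $u$ also satisfies \eqref{eq: cancel} in the opposite algebra, so the same argument applies on the left.
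\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: main}]
In a domain, the preceding proof applies with $u=1$. Stafford's theorem \cite{St} states that in a simple noetherian ring of Krull dimension at most $n$, every one-sided ideal has a generating set of at most $n+1$ elements. We take $n=1$.
\end{proof}

\section{Concluding remarks}
The Goldie hypothesis served only to produce $u$. So for a finitely generated simple algebra of quadratic growth, the existence of one nonzero element satisfying \eqref{eq: cancel} is equivalent to the Goldie condition on either side, and to the noetherian condition on either side. Some such hypothesis is needed. Nekrashevych \cite{Ne} obtains finitely generated simple algebras of quadratic growth from infinite minimal subshifts of linear complexity. These algebras contain infinite families of nonzero orthogonal idempotents, and so are not noetherian.

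We now return to the artinian case of Theorem \ref{thm: main}. It occurs over $k$ if and only if some finitely generated division $k$-algebra has quadratic growth. Indeed, such a division algebra satisfies the hypotheses of the theorem and has Krull dimension $0$. Conversely, if $A$ is artinian, then $A\cong M_t(D)$ for a division algebra $D$. Let $W\subseteq D$ be spanned by $1$ and the entries of the matrices in a frame of $A$. Then $M_t(W)$ is a frame of $A$ and $M_t(W)^n=M_t(W^n)$. Thus $W$ is a frame of $D$, and $D$ has quadratic growth.

An argument of Amitsur \cite{Am} shows that \emph{the Krull dimension in Theorem \ref{thm: main} is exactly $1$ if $k$ is uncountable and either $k$ is algebraically closed or $A$ is not algebraic over $k$.} Suppose that $k$ is uncountable and $A\cong M_t(D)$, and let $a\in A$. The eigenspaces of $a$ in $D^t$ are independent, so $a-\lambda$ is a unit for all but at most $t$ scalars $\lambda\in k$. As $A$ has countable dimension, the inverses $(a-\lambda)^{-1}$ are linearly dependent. Clearing denominators gives a nonzero polynomial over $k$ that vanishes at $a$. Hence $A$ is algebraic. If $k$ is also algebraically closed, this forces $D=k$, contrary to $\dim A=\infty$.

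What remains is the following special case of a question of Bell, Small and Smoktunowicz \cite[\S 6, Question 2]{BSS}.

\begin{quest}
Can a division algebra that is finitely generated as an algebra over a field have quadratic growth?
\end{quest}

\end{document}
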